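\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\title[Optimal Minami estimates and spectral statistics]{Optimal Minami estimates and Poisson statistics for random operators on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For one-dimensional random Schr\"odinger operators, we show that a Wegner estimate that is uniform in the boundary conditions implies Minami estimates of all orders. Localization is not assumed, and there is no logarithmic loss and no additive error.

Without any Wegner estimate, at energies where the transfer matrices expand, we compute all the factorial moments of the number of eigenvalues in a short interval in terms of the integrated density of states. This yields Poisson statistics with a rate, also for Bernoulli potentials and at spectral edges, and the almost sure convergence of the level spacings distribution. A positive Lyapunov exponent alone does not imply Poisson statistics; for independent cells, we identify the obstruction.
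\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
We study operators $H_\omega=-d^2/dx^2+q_\omega$ on $L^2(\R)$. There are three guiding examples.
\begin{itemize}
\item The \emph{Anderson model} $q_\omega=W+\sum_n\omega_nV(\cdot-n)$. Here $W$ is bounded and $\Z$-periodic, and $V\geq0$ is bounded, compactly supported and not a.e.\ zero. The $\omega_n$ are i.i.d.\ with a bounded, compactly supported density.
\item The \emph{displacement model} $q_\omega=\sum_nV(\cdot-n-\frac12-\omega_n)$. Here $V$ is bounded, not a.e.\ zero and supported in $[-r_0,r_0]$. The $\omega_n$ are i.i.d.\ with a bounded density supported in $[-r,r]$, and $r+r_0\leq1/2$.
\item The \emph{cell model}. The functions $q_\omega(n+\cdot)|_{(0,1)}$, $n\in\Z$, are i.i.d., uniformly bounded and not deterministic. Their law is otherwise arbitrary, so Bernoulli couplings and Bernoulli displacements are allowed.
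\end{itemize}
For an integer $L\geq1$, restrict $H_\omega$ to $[0,L]$ with Dirichlet, or any other fixed separated, boundary conditions. Let $E_1(L)<E_2(L)<\cdots$ be the eigenvalues and $X_L(I)$ the number of those in $I$. We write $N$ for the integrated density of states and $N(I)$ for the mass of $I$ under $dN$. The function $N$ is continuous, and $dN$ has the almost sure spectrum $\Sigma$ as its support \cite{PF}.

In section~\ref{s:models}, we attach to each model a discrete set $Z\subset\R$ of exceptional energies. For the Anderson model, $Z$ is empty. Set $X^{[k]}=X(X-1)\cdots(X-k+1)$.

\begin{Th}\label{t:A}
Consider the Anderson or the displacement model, and a compact interval $J$ disjoint from $Z$. There is $C>0$ such that, for all $k\geq2$, $L\geq1$ and all intervals $I\subset J$,
\[
\E\big[X_L(I)^{[k]}\big]\leq(C\,|I|\,L)^k .
\]
\end{Th}

The levels unfolded at $E_0\in\Sigma$ form the point process
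\[
\Xi(E_0,L)=\sum_n\delta_{L[N(E_n(L))-N(E_0)]}.
\]
Put $\Lambda(E_0)=\R$ if $N(E)\neq N(E_0)$ for all $E\neq E_0$. Otherwise $E_0$ is a spectral edge, and we put $\Lambda(E_0)=(0,\infty)$ at a lower edge and $\Lambda(E_0)=(-\infty,0)$ at an upper edge.

\begin{Th}\label{t:B}
For each of the three models and every $E_0\in\Sigma\setminus Z$, the restriction of $\Xi(E_0,L)$ to $\Lambda(E_0)$ converges weakly, as $L\to\infty$, to the Poisson process of intensity one on $\Lambda(E_0)$.
\end{Th}

Nothing is assumed on the behavior of $N$ near $E_0$. In particular, Lifshitz tails are covered. For the level spacings, we prove

\begin{Th}\label{t:C}
For each of the three models, let $J$ be a compact interval disjoint from $Z$ with $N(J)>0$. Almost surely, uniformly in $x\geq0$,
\[
\frac{\#\{n;\ E_n(L)\in J,\ L[N(E_{n+1}(L))-N(E_n(L))]\geq x\}}{X_L(J)}\underset{L\to\infty}{\longrightarrow}e^{-x}.
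\]
\end{Th}

Poisson statistics go back to Molchanov \cite{Mo} and Minami \cite{Mi}. On the lattice, Minami's two-level estimate was extended to all orders in \cite{BHS,GV}, by arguments that need rank one single site potentials.

On the line, Klopp \cite{K} derived the weaker estimate \eqref{e:klopp} below from a Wegner estimate and localization. He deduced Poisson and spacing statistics for the Anderson model and, near $\inf\Sigma$, for the displacement model. His local theorem requires the increments of $N$ at scale $\eps$ near $E_0$ to be at least of order $\eps^\rho$ with $\rho<4/3$. Models without a Wegner estimate were left open. Dietlein and Elgart \cite{DE} treat all dimensions at low energy, with a logarithmic gain over the Wegner bound. A $k$-level estimate for non-overlapping Anderson potentials is stated in the preprint \cite{SS}. To our knowledge that preprint was withdrawn, and we borrow only its one-level argument.

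On the lattice, Germinet and Klopp \cite{GK} reached spectral edges for regular laws, and Bourgain \cite{Bo} treated H\"older laws and certain Bernoulli laws. Hislop and Nakano \cite{HN} treated polymer models under two-sided H\"older bounds on $N$.

The closest work is that of Han \cite{Han}. For bounded non-constant i.i.d.\ potentials on $\Z$, he proves the unfolded Poisson limit at every interior point of $\Sigma$. We use two ideas that are central to his proof: restarting the difference of two phases when it crosses a multiple of $\pi$, and subdividing space to separate energy windows. Han identifies the crossing rate with the help of the stationary measures of i.i.d.\ matrices. We use instead the almost additivity of the mean eigenvalue count, which allows dependent potentials and gives finite volume bounds. Our results also hold on the lattice (section~\ref{s:lattice}). There, they add to \cite[Theorem 1.1]{Han} the spectral edges, a rate of convergence, the factorial moments and the almost sure spacing statistics.

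\section{The setting and the results}
Let $q=q_\omega$ be a real random potential, bounded by a constant, whose law is invariant under integer translations. Let $\F_n$ be the $\sigma$-algebra generated by $q|_{(-\infty,n)}$, and let $\P_n$, $\E_n$ denote conditioning on $\F_n$. As in \cite{K}, we use independence at a distance:
\begin{description}
\item[(IAD)] There is an integer $R\geq0$ such that $q|_{(n+R,\infty)}$ is independent of $\F_n$.
\end{description}
Set $v_a=(\sin a,\cos a)^t$. Let $X^{\alpha,\beta}_{x,y}(I)$ be the number of eigenvalues in $I$ of $H_\omega$ restricted to $[x,y]$, with the boundary conditions $(u,u')(x)\in\R v_\alpha$ and $(u,u')(y)\in\R v_\beta$. Thus $X_L=X^{\alpha,\beta}_{0,L}$. Intervals in which we count eigenvalues are taken of the form $I=(E_-,E_+]$. The matrix $T_{x,y}(E)\in SL_2(\R)$ maps $(u,u')(x)$ to $(u,u')(y)$ for the solutions of $H_\omega u=Eu$.

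\subsection{From Wegner to Minami estimates}
Let $U$ be a bounded open interval. We assume
\begin{description}
\item[(W)] There are $C>0$, $s\in(0,1]$, $\rho\geq1$ and an integer $\ell_0\geq1$ such that, for all integers $n$ and $\ell\geq\ell_0$, all $I\subset U$, all $\beta$ and all $\F_n$-measurable $\alpha$,
\[
\E_n\big[X^{\alpha,\beta}_{n,n+\ell}(I)\big]\leq C|I|^s\ell^\rho .
\]
\end{description}

\begin{Th}\label{t:1}
Assume (W), and let $J\subset U$ be compact. There is $C>0$ such that, for all $\alpha,\beta$, $k\geq2$, $L\geq1$ and $I\subset J$,
\[
\E\big[X_L(I)^{[k]}\big]\leq(C\,|I|^sL^\rho)^k .
\]
\end{Th}

For comparison, \cite[Theorem 1.1]{K} assumes localization as well. With $\ell=(\log L)^\eta$, $\eta>1$, and some $\beta',\rho'>1$, it bounds $\sum_{k\geq2}\P(X_L(I)\geq k)$, which is at most $\frac12\E[X_L(I)^{[2]}]$, by
\begin{equation}\label{e:klopp}
C\Big[\big(|I|^sL\ell^{\beta'}+e^{-\ell/8}\big)^2e^{C|I|^sL\ell^{\rho'}}+e^{-s\ell/9}\Big].
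\end{equation}

\begin{Rem}
Our (W) is not literally the hypothesis of \cite{K}, which is unconditional and stated for periodic boundary conditions. For independent cells, (W) is the usual Wegner estimate, uniformly in separated boundary conditions. We verify it with $s=\rho=1$ for both models of \cite{K}, off $Z$. When $\rho>1$, localization improves the dependence on $L$; this is contained in the next theorem.
\end{Rem}

\subsection{Estimates without a Wegner estimate}
We now replace (W) and localization by a finite volume growth condition at an energy $E$.
\begin{description}
\item[(G)] There are an integer $n_0\geq1$ and $c>0$ such that $\E_0\log\|T_{0,n_0}(E)v\|\geq c$ almost surely, for every unit vector $v$.
\end{description}
We call $E$ \emph{regular} if (G) holds at $E$ both for $q$ and for $q(-\,\cdot)$. The regular energies form an open set. For the three models, all energies outside $Z$ are regular.

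\begin{Th}\label{t:2}
Assume (IAD), and let $J$ be a compact interval of regular energies. There are $C,\kappa,\eps_0>0$ such that, for all $\alpha,\beta$, $k\geq2$, $L\geq1$ and $I\subset J$ with $|I|\leq\eps_0$,
\begin{equation}\label{e:mom}
\big(LN(I)-Ck|I|^\kappa\big)_+^k\leq\E\big[X_L(I)^{[k]}\big]\leq\big(LN(I)+Ck|I|^\kappa\big)^k .
\end{equation}
This also holds for $k=1$ if $L\geq\log(1/|I|)$.
\end{Th}

The leading term in \eqref{e:mom} is exactly the Poisson moment. The lower bound shows that, where $N'>0$, only the constant can be improved in Theorem~\ref{t:A}.

\begin{Th}\label{t:3}
Under the same assumptions, there are $C,\kappa>0$ with the following property. Let $I_1,\dots,I_m$ be disjoint subintervals of an interval $I\subset J$, and let $L\geq\log(1/|I|)$. Then the total variation distance between $(X_L(I_i))_{i\leq m}$ and a vector of independent Poisson variables with means $LN(I_i)$ is at most
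\[
C\big(m+(LN(I))^2\big)\,|I|^\kappa .
\]
\end{Th}

\begin{Th}\label{t:4}
Assume (IAD). The conclusion of Theorem~\ref{t:B} holds at every regular $E_0\in\Sigma$. That of Theorem~\ref{t:C} holds on every compact interval $J$ of regular energies with $N(J)>0$.
\end{Th}

\subsection{Is a positive Lyapunov exponent enough?}
One would like to assume only that $\gamma(E_0)=\lim\frac1n\E\log\|T_{0,n}(E_0)\|$ is positive. This is almost sufficient, but not quite.

\begin{Th}\label{t:5}
Consider the cell model and $E_0\in\Sigma$ with $\gamma(E_0)>0$. Let $\mathcal S$ be the support of the law of $T_{0,1}(E_0)$.
\begin{enumerate}
\item If the matrices in $\mathcal S$ have no common eigendirection, then $E_0$ is regular.
\item If they have exactly one, and it is neither $\R v_\alpha$ nor $\R v_\beta$, then the conclusion of Theorem~\ref{t:B} still holds at $E_0$.
\item If they have two, and $\pm\mathrm{Id}\notin\mathcal S$, then $\Lambda(E_0)=\R$ and $\Xi(E_0,L)$ does not converge to the Poisson process, whatever $\alpha$ and $\beta$.
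\end{enumerate}
\end{Th}

Case (3) occurs. Split each cell into two layers of lengths $a_1=a$ and $a_2=1-a$, and let $q=E_0-(\pi/2a_i)^2$ on layer $i$. Then
\[
T_{0,1}(E_0)=-\mathrm{diag}\Big(\frac{1-a}{a},\frac{a}{1-a}\Big).
\]
If $a$ takes the values $1/3$ and $2/3$ with unequal positive probabilities, then $\gamma(E_0)>0$, and the quasi-modes of section~\ref{s:cells} show that $E_0\in\Sigma$. The density of states near such energies is studied in \cite{DSB}.

\begin{Rem}
We do not treat unbounded potentials, periodic boundary conditions, or the case of two eigendirections with $\mathrm{Id}$ or $-\mathrm{Id}$ in $\mathcal S$. Nor do we treat energies where $\gamma=0$, at which clock statistics can occur \cite{HN}.
\end{Rem}

\subsection{Crossings and the Minami estimates}
Follow the Pr\"ufer phases of the two solutions at the energies $E_-$ and $E_+$. Up to one unit, $X_L(I)$ is the number of multiples of $\pi$ that their difference reaches, that is, the number of zeros of their Wronskian (compare \cite{GST}). At such a point, the two solutions satisfy the same boundary condition. The remaining eigenvalues are then exactly those of the operator on the rest of the interval, and its boundary condition depends only on the past. So a one-level estimate can be used once more after each crossing. This takes the place of the inverse tunneling of \cite{K}. Under (G), the boundary condition is quickly forgotten, and the one-level estimate becomes an asymptotic equality.

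\section{Crossing estimates}
From now on, energies stay in a fixed bounded interval. Write a real solution as $(u,u')^t=r\,v_\theta$, so that $\theta'=\cos^2\theta+(E-q)\sin^2\theta$. Let $\theta_{x,y}(E,a)$ be the value at $y$ of the solution of this equation that equals $a$ at $x$. It satisfies $\theta_{x,y}(E,a+\pi)=\theta_{x,y}(E,a)+\pi$.

We use the following standard consequences of Gronwall's lemma and of the constancy of the Wronskian (see e.g.\ \cite{PF}). For some $\Gamma\geq1$ and all $x,y$,
\begin{gather}
\|T_{x,y}(E)\|\leq e^{\Gamma|y-x|},\qquad\|T_{x,y}(E)-T_{x,y}(E')\|\leq e^{2\Gamma|y-x|}|E-E'|,\label{e:T}\\
|\theta_{x,y}(E,a)-\theta_{x,y}(E',a')|\leq e^{\Gamma|y-x|}(|a-a'|+|E-E'|),\label{e:gr}\\
|\sin(\theta_{x,y}(E,a)-\theta_{x,y}(E,a'))|\leq\|T_{x,y}(E)v_a\|^{-1}\|T_{x,y}(E)v_{a'}\|^{-1},\label{e:wr}\\
\partial_a\theta_{x,y}=\|T_{x,y}(E)v_a\|^{-2},\qquad\partial_E\theta_{x,y}=r(y)^{-2}\int_x^yu^2 .\label{e:der}
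\end{gather}
For $y\geq x$, the phase is thus monotone in $a$ and in $E$. Moreover, for some $c_0>0$,
\begin{equation}\label{e:tw}
\partial_E\theta_{x,y}\geq c_0\quad\text{if }y\geq x+1 .
\end{equation}

Fix $I=(E_-,E_+]$ and $\beta$, which we drop from the notation. Set
\[
[a,a']_{x,y}=\Big\lfloor\frac{\theta_{x,y}(E_+,a')-\beta}{\pi}\Big\rfloor-\Big\lfloor\frac{\theta_{x,y}(E_-,a)-\beta}{\pi}\Big\rfloor .
\]
An energy $E$ is an eigenvalue if and only if $\theta_{x,y}(E,\alpha)\in\beta+\pi\Z$. Hence $X^\alpha_{x,y}=[\alpha,\alpha]_{x,y}$. If $|a-a'|\leq\pi$, we can choose $\alpha$ modulo $\pi$ within $\pi$ of both $a$ and $a'$. Therefore, for every $\alpha$,
\begin{equation}\label{e:two}
\big|[a,a']_{x,y}-X^\alpha_{x,y}\big|\leq2\quad\text{if }|a-a'|\leq\pi .
\end{equation}

Given $(x,\alpha)$ and $y\geq x$, define
\[
\delta_y=\theta_{x,y}(E_+,\alpha)-\theta_{x,y}(E_-,\alpha)\geq0,\qquad Y^\alpha_{x,y}=\lfloor\delta_y/\pi\rfloor .
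\]
Let $\tau_j$ be the first $y$ at which $\delta_y=j\pi$, and let $\alpha_j=\theta_{x,\tau_j}(E_-,\alpha)$.

\begin{Le}\label{l:ren}
\begin{enumerate}
\item One has $Y^\alpha_{x,y}\leq X^\alpha_{x,y}\leq Y^\alpha_{x,y}+1$.
\item For $y\geq\tau_j$, one has $X^\alpha_{x,y}=j+X^{\alpha_j}_{\tau_j,y}$ and $Y^\alpha_{x,y}=j+Y^{\alpha_j}_{\tau_j,y}$. In particular, $Y^\alpha_{x,y}=\#\{j\geq1;\ \tau_j\leq y\}$ is non-decreasing in $y$.
\item For $x\leq z\leq y$, one has $\pi Y^\alpha_{x,y}\leq\delta_z+e^{\Gamma(y-z)}|I|$. In particular, $Y^\alpha_{x,y}=0$ if $e^{\Gamma(y-x)}|I|<\pi$.
\end{enumerate}
\end{Le}
\begin{proof}
Point (1) is clear. For $y\geq\tau_j$, one has $\theta_{x,y}(E_-,\alpha)=\theta_{\tau_j,y}(E_-,\alpha_j)$ and $\theta_{x,y}(E_+,\alpha)=j\pi+\theta_{\tau_j,y}(E_+,\alpha_j)$, which gives (2). For (3), apply the increasing map $\theta_{y,z}(E_-,\cdot)$ to the inequality $\theta_{x,y}(E_+,\alpha)\geq\theta_{x,y}(E_-,\alpha)+\pi Y^\alpha_{x,y}$. By \eqref{e:gr}, the image of the left side is within $e^{\Gamma(y-z)}|I|$ of $\theta_{x,z}(E_+,\alpha)$.
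\end{proof}

A \emph{start at time $n$} is an $\F_n$-measurable pair $(x,\alpha)$ with $x\in(n-1,n]$. If $(x,\alpha)$ is a start, then the event $\{\lceil\tau_j\rceil=m\}$ belongs to $\F_m$, and on this event $(\tau_j,\alpha_j)$ is a start at time $m$.

\begin{Le}\label{l:mom}
Let $A,B\geq0$ and $y_0\leq\infty$. Suppose that, for all starts at times $n\geq0$ and all real $y\leq y_0$, one has $\E_nY^\alpha_{x,y}\leq A(y-x)+B$ on $\{x\leq y\}$. Then, for the same starts and the same $y$, and for all $k\geq1$,
\[
\E_n\binom{Y^\alpha_{x,y}}{k}\leq\frac{(A(y-x)+kB)^k}{k!}.
\]
Likewise, the hypothesis $\E_nY^\alpha_{x,y}\geq A(y-x)-B$ gives the lower bound $(A(y-x)-kB)_+^k/k!$.
\end{Le}
\begin{proof}
We use induction on $k$. Let $k\geq2$ and $\ell=y-x$. The identity $\binom Yk=\sum_{j=1}^Y\binom{Y-j}{k-1}$ and Lemma~\ref{l:ren} give
\[
\binom{Y^\alpha_{x,y}}{k}=\sum_{j\geq1;\ \tau_j\leq y}\binom{Y^{\alpha_j}_{\tau_j,y}}{k-1}.
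\]
Condition the $j$-th term on $\F_m$ on the event $\{\lceil\tau_j\rceil=m\}$. With $f(t)=(At+(k-1)B)^{k-1}/(k-1)!$, the induction hypothesis bounds the expectation of the sum by
\[
\E_n\sum_{\tau_j\leq y}f(y-\tau_j)=f(0)\,\E_nY^\alpha_{x,y}+\int_x^yf'(y-t)\,\E_nY^\alpha_{x,t}\,dt\leq Bf(\ell)+A\int_0^\ell f .
\]
With $w=A\ell+(k-1)B$, this is at most $(kBw^{k-1}+w^k)/k!\leq(w+B)^k/k!$.

For the lower bound, take $f(t)=(At-(k-1)B)_+^{k-1}/(k-1)!$. The same computation gives at least $\int_0^\ell f'(\ell-t)(At-B)_+\,dt=(A\ell-kB)_+^k/k!$.
\end{proof}

\section{The proof of Theorem~\ref{t:1}}
Let $\eps=|I|$. Since $X_L(J)\leq CL$ surely, we may assume that $\eps$ is small. Put $I^K=(E_-,E_-+K\eps]$. We claim that, for a large constant $K$,
\begin{align}
X^\alpha_{x,y}(I)&\leq X^{\alpha'}_{n,y}(I^K)&&\text{if }n=\lceil x\rceil,\ y\geq n+1,\ \alpha'=\theta_{x,n}(E_-,\alpha),\label{e:enl1}\\
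Y^\alpha_{0,L}(I)&\leq Y^\alpha_{0,L-\ell_0}(I^K)&&\text{if }L\geq\ell_0+1 .\label{e:enl2}
\end{align}
Indeed, by \eqref{e:gr} and \eqref{e:tw},
\[
\theta_{x,n+1}(E_+,\alpha)\leq\theta_{n,n+1}(E_-,\alpha')+e^{2\Gamma}\eps\leq\theta_{n,n+1}(E_-+K\eps,\alpha').
\]
By monotonicity, the inequality between the extreme terms persists up to $y$. The phases at $E_-$ agree, so \eqref{e:enl1} follows. For \eqref{e:enl2}, use Lemma~\ref{l:ren}(3) with $z=L-\ell_0$, and note that passing from $I$ to $I^K$ increases $\delta_z$ by at least $c_0(K-1)\eps$.

Apply \eqref{e:enl1} to the interval $I^K$, and then (W). For a start at time $n\geq0$ and an integer $y\in[n+\ell_0,L]$, we get
\begin{equation}\label{e:W2}
\E_nX^\alpha_{x,y}(I^K)\leq C\eps^sL^{\rho-1}(y-n).
\end{equation}
Let $t\in[x,L]$ be real. If $t-x\leq\ell_0+1$, then $Y^\alpha_{x,t}(I^K)=0$ by Lemma~\ref{l:ren}(3). Otherwise $Y^\alpha_{x,t}(I^K)\leq X^\alpha_{x,\lceil t\rceil}(I^K)$, and \eqref{e:W2} applies with $\lceil t\rceil-n\leq2(t-x)$. So Lemma~\ref{l:mom} can be used with $B=0$. Setting $Y=Y^\alpha_{0,L}(I^K)$ and $w=2C\eps^sL^\rho$, we obtain $\E\binom Yk\leq w^k/k!$ for all $k$. Hence
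\begin{equation}\label{e:Y1}
\E\binom{Y+1}{k}\leq\frac{w^k+kw^{k-1}}{k!}.
\end{equation}
Let $X=X_L(I)\leq Y+1$. If $w\geq1$, then \eqref{e:Y1} gives $\E X^{[k]}\leq(1+k)w^k\leq(2w)^k$.

Suppose that $w<1$. If $L\leq\ell_0$, then $X\leq1$ and there is nothing to prove. Otherwise, let $(\tau_j,\alpha_j)$ be the crossings for $I^K$, and suppose that $X\geq j+1$ with $j\geq1$. Then $Y^\alpha_{0,L}(I)\geq j$, so $\tau_j\leq L-\ell_0$ by \eqref{e:enl2}. Moreover $X^{\alpha_j}_{\tau_j,L}(I^K)=X_L(I^K)-j\geq1$. Conditioning at time $\lceil\tau_j\rceil$ and using \eqref{e:W2}, we get $\P(X\geq j+1)\leq w\,\P(Y\geq j)$. Therefore
\[
\E\binom Xk=\sum_{j\geq k-1}\binom{j}{k-1}\P(X\geq j+1)\leq w\,\E\binom{Y+1}{k}\leq\frac{(2w)^k}{k!}.
\]
This proves Theorem~\ref{t:1}.\qed

\section{The proof of Theorem~\ref{t:2}}\label{s:main}
In view of Theorem~\ref{t:5}(2), we work under slightly weaker assumptions. We assume (IAD), and that (G) holds on the compact interval $J$. By Lemma~\ref{l:gr} in the appendix, there are $C>0$ and $c\in(0,1]$ such that, for $E\in J$, $t\geq0$ and every $\F_n$-measurable unit vector $v$,
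\begin{equation}\label{e:G}
\P_n\big(\exists\,z\geq n+t:\ \|T_{n,z}(E)v\|\leq e^{c(z-n)}\big)\leq Ce^{-ct}.
\end{equation}
We fix an interval $I_0\subset J$ of small length $\eps$, and assume that, for some $E_*\in\overline{I_0}$,
\begin{equation}\label{e:B}
\P\big(\|T_{0,j}(E_*)^{-1}v_\beta\|\leq2\big)\leq Ce^{-cj}\qquad(j\geq1).
\end{equation}
If $J$ consists of regular energies, \eqref{e:B} holds uniformly in $E_*$ and $\beta$, by \eqref{e:G} for the reflected potential.

Let $I=(E_-,E_+]\subset I_0$ and $\lambda=\log(1/\eps)$. In this section $n,m,y$ are integers, and $b,d\in(0,1]$ are auxiliary exponents. The positive constants $C,\kappa$ and the required smallness of $\eps$ may depend on $b$ and $d$. An event is called \emph{likely} if its $\P_n$-probability is at least $1-C\eps^\kappa$. An event that is likely at a later time is also likely at time $n$.

\subsection{Forgetting the boundary conditions}
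\begin{Le}\label{l:a}
Let $E\in\overline{I_0}$, and let $a,a'$ be $\F_n$-measurable.
\begin{enumerate}
\item It is likely that there is $p\in\Z$ such that, for all real $t\geq n+b\lambda$,
\[
|\theta_{n,t}(E,a)-\theta_{n,t}(E,a')-p\pi|\leq e^{-c(t-n)}.
\]
\item If $y\geq n+b\lambda$, it is likely that $\mathrm{dist}(\theta_{n,y}(E,a),\beta+\pi\Z)>\eps^d$.
\end{enumerate}
\end{Le}
\begin{proof}
Point (1) follows from \eqref{e:wr} and \eqref{e:G}. The integer $p$ does not depend on $t$, by continuity.

For (2), let $j=\lfloor\min(b,d)\lambda/(4\Gamma)\rfloor$, $T=T_{y-j,y}(E)$ and $v=v_{\theta_{n,y}(E,a)}$. By \eqref{e:G} at time $y-j$, it is likely that $\|T^{-1}v\|\leq1/2$. Since $y-j\geq n+R$, (IAD), \eqref{e:B} and \eqref{e:T} make it likely that $\|T^{-1}v_\beta\|\geq2-\eps e^{2\Gamma j}\geq3/2$. Then $\|T^{-1}(v_\beta\pm v)\|\geq1$, so $\|v_\beta\pm v\|\geq e^{-\Gamma j}>\eps^d$.
\end{proof}

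\begin{Le}\label{l:b}
Let $a,a',\alpha$ be $\F_n$-measurable, and let $y\geq n+b\lambda$.
\begin{enumerate}
\item For some $d'=d'(b)\in(0,1]$, it is likely that
\[
\big|\theta_{n,y}(E_+,a')-\theta_{n,y}(E_-,a)-\pi[a,a']_{n,y}\big|\leq\eps^{d'}.
\]
\item If $|a-a'|\leq\eps^d$, it is likely that $[a,a']_{n,y}=X^\alpha_{n,y}$.
\item Let $K=2/c$. If $I=I_0$ and $a'\geq a-\eps^d$, it is likely that $\theta_{n,t}(E_+,a')\geq\theta_{n,t}(E_-,a)$ for all real $t\geq n+K\lambda$.
\end{enumerate}
\end{Le}
\begin{proof}
(1) Let $j=\lfloor b\lambda/(2\Gamma)\rfloor$. Apply Lemma~\ref{l:a}(1) at time $y-j$ and energy $E_-$, with $b/(4\Gamma)$ in place of $b$, to the values of the two phases at $y-j$. Changing the energy of one of them to $E_+$ on $[y-j,y]$ moves it by at most $\eps^{1/2}$. So their difference at $y$ is likely within $e^{-cj}+\eps^{1/2}\leq\eps^{d'}$ of some $p\pi$. By Lemma~\ref{l:a}(2), $\theta_{n,y}(E_-,a)$ is likely farther than $\eps^{d'}$ from $\beta+\pi\Z$. Then $p=[a,a']_{n,y}$.

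(2) Let $b'=\min(b,d)/(2\Gamma)$. Apply Lemma~\ref{l:a}(1), with $b'$, to $(a,\alpha)$ at $E_-$ and to $(a',\alpha)$ at $E_+$. This gives integers $p_-$ and $p_+$. At $t=n+b'\lambda$, \eqref{e:gr} shows that both $|\theta_{n,t}(E_+,a')-\theta_{n,t}(E_-,a)|$ and $|\theta_{n,t}(E_+,\alpha)-\theta_{n,t}(E_-,\alpha)|$ are at most $2\eps^{d/2}$. Hence $p_-=p_+$.

At $y$, the errors in Lemma~\ref{l:a}(1) are at most $\eps^{cb}$. By Lemma~\ref{l:a}(2), both $\theta_{n,y}(E_\pm,\alpha)$ are likely farther than this from $\beta+\pi\Z$. So each integer part in $[a,a']_{n,y}$ differs by $p_-$ from the corresponding one in $[\alpha,\alpha]_{n,y}$.

(3) By monotonicity, we may take $a'=a-\eps^d$. Apply Lemma~\ref{l:a}(1) to $(a,a')$ at $E_+$, with $d/(2\Gamma)$ in place of $b$. By \eqref{e:gr}, $p=0$. For $t\geq n+K\lambda$, \eqref{e:tw} then gives
\[
\theta_{n,t}(E_+,a')\geq\theta_{n,t}(E_+,a)-\eps^2\geq\theta_{n,t}(E_-,a)+c_0\eps-\eps^2 .\qedhere
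\]
\end{proof}

\subsection{The mean number of eigenvalues}
\begin{Le}\label{l:c}
Let $(x,\alpha)$ be a start at time $n$, and let $y\geq n+b\lambda$. Then
\begin{gather}
\E_n\big|X^\alpha_{x,y}-X^0_{n+R,y}\big|\leq C\eps^\kappa,\label{e:c1}\\
\E_n\big|X^\alpha_{x,m}-X^\alpha_{x,y}-X^0_{y,m}\big|\leq C\eps^\kappa\quad\text{for }m\geq y+b\lambda,\label{e:c2}\\
\big|\E_nX^\alpha_{x,y}-(y-x)N(I)\big|\leq C\eps^\kappa,\qquad\lambda N(I)\leq C\eps^\kappa .\label{e:mean}
\end{gather}
\end{Le}
\begin{proof}
One has $X^\alpha_{x,y}=[a,a']_{n+R,y}$, where $a,a'$ are the two phases at $n+R$, and $|a-a'|\leq\eps^{1/2}$. So \eqref{e:c1} follows from Lemma~\ref{l:b}(2) and \eqref{e:two}.

Next, $X^\alpha_{x,m}=X^\alpha_{x,y}+[a,a']_{y,m}$ with $a=\theta_{x,y}(E_-,\alpha)$ and $a'=\theta_{x,y}(E_+,\alpha)-\pi X^\alpha_{x,y}$. Here $|a-a'|<\pi$ always, and $|a-a'|\leq\eps^{d'}$ is likely by Lemma~\ref{l:b}(1). Now Lemma~\ref{l:b}(2) at time $y$ and \eqref{e:two} give \eqref{e:c2}.

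Let $\mu_\ell=\E X^0_{0,\ell}$. By \eqref{e:c2} and stationarity, $|\mu_{2\ell}-2\mu_\ell|\leq C\eps^\kappa$ for all integers $\ell\geq b\lambda$. Since $2^{-i}\mu_{2^i\ell}\to\ell N(I)$, summing a geometric series gives
\begin{equation}\label{e:mu}
|\mu_\ell-\ell N(I)|\leq C\eps^\kappa\qquad(\ell\geq b\lambda).
\end{equation}
For $\ell=\lceil\lambda/(4\Gamma)\rceil$, the two phases at $\ell$ differ by at most $\eps^{1/2}$. So $X^0_{0,\ell}\leq1$, and $\mu_\ell\leq C\eps^\kappa$ by Lemma~\ref{l:a}(2). With \eqref{e:mu}, this bounds $\lambda N(I)$. Finally, $\E_nX^0_{n+R,y}=\mu_{y-n-R}$ by (IAD). So the first bound in \eqref{e:mean} follows from \eqref{e:c1} and \eqref{e:mu}.
\end{proof}

\subsection{Completing the proof}
Take $I=I_0$. The case $k=1$ is \eqref{e:mean}.

Consider a start at a time not later than $n$, and $y\geq n+b\lambda$. By Lemma~\ref{l:b}(1), it is likely that $\delta_y\geq\pi X^\alpha_{x,y}-\eps^{d'}$. Lemma~\ref{l:b}(3) at time $y$ then yields
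\begin{equation}\label{e:XY}
\P_n\big(X^\alpha_{x,y}>Y^\alpha_{x,y+K\lambda}\big)\leq C\eps^\kappa .
\end{equation}
We deduce that, for every start at time $n$ and every real $t\geq x$,
\begin{equation}\label{e:Ymean}
\big|\E_nY^\alpha_{x,t}-(t-x)N(I)\big|\leq B:=C\eps^\kappa .
\end{equation}
For the upper bound, use \eqref{e:mean} and $Y^\alpha_{x,t}\leq X^\alpha_{x,y}$ with $y=\max(\lceil t\rceil,n+\lceil\lambda\rceil)$. For the lower bound, let $y=\lfloor t-K\lambda\rfloor$. If $y<n+\lambda$, then $(t-x)N(I)\leq C\eps^\kappa$. Otherwise, use \eqref{e:mean}, \eqref{e:XY} and the sure bound $X^\alpha_{x,y}\leq Y^\alpha_{x,t}+1$.

We can thus apply Lemma~\ref{l:mom} with $A=N(I)$. Since $X:=X_L(I)\geq Y^\alpha_{0,L}$, the lower bound in \eqref{e:mom} follows.

For the upper bound, let $k\geq2$ and $n=L-\lfloor\lambda/(2\Gamma)\rfloor$. If $n\leq0$, then $X\leq1$ by Lemma~\ref{l:ren}, and we are done. Otherwise, set
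\[
\widetilde Y=\big\lfloor(\delta_n+\eps^{1/2})/\pi\big\rfloor,\qquad Y^*=Y^\alpha_{0,L+K\lambda}.
\]
Then $\widetilde Y$ is $\F_n$-measurable, and $Y^\alpha_{0,L}\leq\widetilde Y$ by Lemma~\ref{l:ren}(3). Lemma~\ref{l:b}(3) gives $\P_n(Y^*\geq\widetilde Y)\geq1/2$, and \eqref{e:XY} gives $\P_n(X>Y^*)\leq C\eps^\kappa$. If $X>Y^*$, then $X-1=Y^*=Y^\alpha_{0,L}\leq\widetilde Y$. Hence
\[
\E\binom Xk\leq\E\binom{Y^*}{k}+C\eps^\kappa\,\E\binom{\widetilde Y}{k-1}\leq\E\binom{Y^*}{k}+2C\eps^\kappa\,\E\binom{Y^*}{k-1}.
\]
By Lemma~\ref{l:mom}, the right side is at most $(w+2C\eps^\kappa)^k/k!$, where $w=(L+K\lambda)N(I)+kB$. As $\lambda N(I)\leq C\eps^\kappa$, Theorem~\ref{t:2} is proved.\qed

\section{Proofs of the results on spectral statistics}\label{s:stat}
\begin{proof}[Proof of Theorem~\ref{t:3}]
We keep the assumptions of section~\ref{s:main}, with $I_0=I$. We may assume that $\eps=|I|$ is small. Let $\kappa$ be an exponent valid in \eqref{e:mom} and, for $b=1$ and $b=1/2$, in Lemma~\ref{l:c}. Set $M=\lfloor\eps^{-\kappa/2}\rfloor$ and $\nu=LN(I)$. If $L<2M\lambda$, then $\nu$ and $\E X_L(I)$ are at most $C\eps^{\kappa/2}$ by \eqref{e:mean}, and the claim is clear.

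Otherwise, choose integers $0=n_0<\dots<n_M=L$ with gaps between $\lambda$ and $2L/M$. By (IAD), the vectors
\[
\xi_p=\big(X^0_{n_{p-1}+R,\,n_p}(I_i)\big)_{i\leq m},\qquad1\leq p\leq M,
\]
are independent. By \eqref{e:c2} and \eqref{e:c1}, their sum equals $(X_L(I_i))_i$ outside an event of probability at most $CmM\eps^\kappa$. Let $\zeta_p$ have independent Poisson entries with means $(n_p-n_{p-1})N(I_i)$.

Let $\xi$ be a vector of non-negative random integers, with sum $|\xi|$, and let $e_i$ be the coordinate vectors. Then both $\P(|\xi|\geq2)$ and $\sum_i|\P(\xi=e_i)-\E\xi_i|$ are at most $\E|\xi|^{[2]}$. So, by \eqref{e:mean} and \eqref{e:mom},
\begin{align*}
d_{TV}(\xi_p,\zeta_p)&\leq\sum_i|\E\xi_{p,i}-\E\zeta_{p,i}|+2\,\E|\xi_p|^{[2]}+2\,\E|\zeta_p|^{[2]}\\
&\leq Cm\eps^\kappa+C(\nu/M+\eps^\kappa)^2 .
\end{align*}
Summing over $p$, we find a total error of at most $C(m+\nu^2)\eps^{\kappa/2}$.
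\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:4}]
\emph{Local statistics.} For $t\in\Lambda(E_0)$ and large $L$, let $e_L(t)$ be the largest solution of $N(E)=N(E_0)+t/L$. By the definition of $\Lambda(E_0)$, $e_L(t)\to E_0$. The number of points of $\Xi(E_0,L)$ in $(t,t']$ is $X_L((e_L(t),e_L(t')])$, and this energy interval has mass $(t'-t)/L$.

Given finitely many disjoint windows $(t,t']$, let $I$ be the smallest interval that contains the corresponding energy intervals and has $E_0$ in its closure. Then $|I|\to0$, and $LN(I)$ is a positive constant. By \eqref{e:mean}, $\log(1/|I|)=O(\log L)$. Theorem~\ref{t:3} now gives the convergence of the finite dimensional distributions, hence weak convergence.

\emph{Level spacings.} Fix $h>0$ and an integer $m\geq0$. Let $L_i=i^\sigma$, where $\sigma$ is a large integer. Starting from the left, cut $J$ into $P=\lfloor L_iN(J)/h\rfloor$ intervals $I_1,\dots,I_P$ of mass $h/L_i$ and a remainder. For $L_i\leq L<L_{i+1}$, let $G_m(L)$ be the number of $p\leq P-m$ such that
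\[
X_L(I_p)\geq1,\qquad X_L(I_{p+1})=\dots=X_L(I_{p+m})=0 .
\]
For i.i.d.\ Poisson counts, this pattern has probability $\pi_m=(1-e^{-h})e^{-mh}$.

Group the $I_p$ into runs of $M=\lfloor P^a\rfloor$ consecutive intervals, and apply Theorem~\ref{t:3} to each run. As above, the condition on $L$ holds by \eqref{e:mean}. The lengths of the runs add up to at most $|J|$. Taking $\kappa<1$ and using concavity, we see that the average error is at most $CM^2(M/P)^\kappa$. For i.i.d.\ counts, the frequency of the pattern in a run differs from $\pi_m$ by $O(M^{-1/2})$ in mean. So, for small $a>0$,
\[
\E\,|G_m(L_i)/P-\pi_m|\leq CP^{-a/2}.
\]
Moreover, by \eqref{e:mean}, \eqref{e:Ymean} and $X-Y\leq1$,
\[
\E\sum_p\big(X_{L_i}(I_p)-Y^\alpha_{0,L_i}(I_p)\big)\leq C\sum_p|I_p|^\kappa\leq CP^{1-\kappa}.
\]
If $\sigma$ is large, the Borel--Cantelli lemma shows that, almost surely, $G_m(L_i)/P\to\pi_m$ and the random sum on the left is $o(P)$.

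Now let $L_i\leq L<L_{i+1}$. Lemma~\ref{l:ren} gives $X_L(I_p)\geq Y^\alpha_{0,L_i}(I_p)$ for every $p$. Since $\theta'$ is bounded, we also have
\[
\sum_p\big(X_L(I_p)-X_{L_i}(I_p)\big)\leq C(L-L_i+1)=o(P).
\]
Hence $X_L(I_p)=Y^\alpha_{0,L_i}(I_p)=X_{L_i}(I_p)$ for all but $o(P)$ indices $p$. It follows that $G_m(L)/P\to\pi_m$ almost surely.

Let $x>0$, and let $S$ be the numerator in Theorem~\ref{t:C}. If $(m'+1)h<x\leq mh$, then $G_m(L)\leq S\leq G_{m'}(L)+O(1)$ for large $L$. Since $X_L(J)\sim LN(J)\sim hP$, all limit points of $S/X_L(J)$ lie between $\pi_m/h$ and $\pi_{m'}/h$. Letting $h\to0$ along a sequence, we obtain the limit $e^{-x}$. The convergence is uniform in $x$ by monotonicity.
\end{proof}

\section{The proof of Theorem~\ref{t:5}}\label{s:cells}
All transfer matrices are taken at $E_0$ unless stated otherwise, and $\gamma=\gamma(E_0)$. A common eigendirection $\R v_\xi$ has an exponent $\E\log\|T_{0,1}v_\xi\|$, which is $\gamma$ or $-\gamma$. Reflecting the potential reverses its sign.

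\begin{proof}[Proof of (1) and (2)]
We first recall the argument of Furstenberg and Kifer \cite{FK} showing that, if (G) fails, there is a common eigendirection of exponent $-\gamma$.

If (G) fails, there are unit vectors $w_n$ with $\E\log\|T_{0,n}w_n\|\leq0$. Average the laws of the directions of $T_{0,j}w_n$ over $j<n$, and take a weak limit. This gives a stationary measure $\nu$ with $\int\E\log\|T_{0,1}v\|\,d\nu(v)\leq0$. Passing to a component, we may take $\nu$ ergodic. By Birkhoff's theorem, some fixed $v$ satisfies $\lim\frac1n\log\|T_{0,n}v\|\leq0$ almost surely. So the stable direction in Oseledets' theorem is deterministic. It is therefore invariant, with exponent $-\gamma$.

Applying this to $q$ and to its reflection proves (1).

In case (2), after reflecting $[0,L]$ if necessary, the common eigendirection $\R v_\xi$ has exponent $\gamma$. Then (G) holds at $E_0$, hence in a neighborhood of $E_0$. Moreover,
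\[
\|T_{0,j}^{-1}v_\beta\|\geq|\det(v_\beta,T_{0,j}v_\xi)|=\|T_{0,j}v_\xi\|\,|\sin(\beta-\xi)| .
\]
So \eqref{e:G} gives \eqref{e:B} with $E_*=E_0$. The proof of the local statistics in section~\ref{s:stat} only uses intervals $I_0$ with $E_0\in\overline{I_0}$, so it applies unchanged.
\end{proof}

\begin{proof}[Proof of (3)]
In a fixed basis, $T_{n,n+1}=\pm\mathrm{diag}(e^{s_n},e^{-s_n})$ with $|s_n|\geq s_*>0$. If $s_n$ had a fixed sign, the equation would have an exponential dichotomy and $E_0$ would not lie in $\Sigma$. So each sign has probability at least some $p>0$. For small $t>0$, put
\[
n_+(t)=N(E_0+t)-N(E_0),\qquad n_-(t)=N(E_0)-N(E_0-t).
\]

\emph{A lower bound.} Suppose that $m$ cells with $s_n>0$ are followed by $m$ cells with $s_n<0$. Take the solution along the first eigendirection, and cut it off in the two extreme cells. This gives $f$, supported in these $2m$ cells, with $\|(H_\omega-E_0)f\|\leq Ce^{-s_*m}\|f\|$. Counting such quasi-modes in disjoint blocks, we get $(n_++n_-)(Ce^{-s_*m})\geq p^{2m}/(2m)$. Hence $(n_++n_-)(t)\geq t^C$ for small $t$.

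\emph{An approximate symmetry.} Measure angles $\phi$ in the diagonalizing basis, chosen with positive orientation. Let $F_n^E$ be the phase map across the cell $n$. As $F_n^{E_0}(0)\in\pi\Z$, we may subtract $F_n^{E_0}(0)$ from all the $F_n^E$; this does not affect differences of phases. Then $F_n:=F_n^{E_0}$ is odd. By \eqref{e:gr}, \eqref{e:der} and \eqref{e:tw}, there are $0<c_1<c_2$ such that, for small $t>0$,
\[
F_n^{E_0\pm t}(\phi)\ \text{ lies between }\ F_n(\phi\pm c_1t)\ \text{ and }\ F_n(\phi\pm c_2t).
\]
Let $\Phi(t)$ be the image of $0$ under the composition of the maps $\phi\mapsto F_n(\phi+t)$, $0\leq n<L$. The function $\Phi$ is odd and increasing. Let $\phi_L(E)$ be the true phase started at $0$, so that $\phi_L(E_0)=0$. With $K=c_2/c_1$, we obtain
\[
|\phi_L(E_0\pm t)|\leq\Phi(c_2t)\leq|\phi_L(E_0\mp Kt)| .
\]
Eigenvalue counts differ from phase differences divided by $\pi$ by a bounded amount. Hence, for a constant $C_1$ and all $L$ and $\omega$,
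\begin{equation}\label{e:sym}
X_L((E_0,E_0+t])\leq X_L((E_0-Kt,E_0])+C_1,
\end{equation}
and the same holds with the two sides of $E_0$ exchanged. Thus $n_\pm(t)\leq n_\mp(Kt)$. With the lower bound, this gives $n_\pm(t)\geq t^{C'}$ for small $t$. In particular, $\Lambda(E_0)=\R$.

\emph{Conclusion.} Since $n_+(t)\geq t^{C'}$, there are $M$ and $t_i\to0$ with $n_+(K^2t_i)\leq Mn_+(t_i)$. Take $L_i=\lceil1/n_+(t_i)\rceil$. Then $L_in_+(t_i)\geq1$ and $L_in_-(Kt_i)\leq2M$. By \eqref{e:sym}, the process $\Xi=\Xi(E_0,L_i)$ surely satisfies
\[
\Xi((0,1))\leq\Xi([-2M,0])+C_1 .
\]
A Poisson process violates this inequality with positive probability.
\end{proof}

\section{The assumptions for the three models}\label{s:models}
All three models satisfy (IAD). We define $Z$ and check that the energies outside $Z$ are regular. For the first two models, we also check (W), with $s=\rho=1$, on every $U$ whose closure avoids $Z$. Theorems~\ref{t:A}, \ref{t:B} and~\ref{t:C} then follow from Theorems~\ref{t:1} and~\ref{t:4}.

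The next lemma is the one-level argument of \cite[sections 2 and 3]{SS}.

\begin{Le}\label{l:W}
Suppose that there are $M>0$ and an integer $D\geq1$ with the following property. For all $j\in\Z$, $E\in U$ and $\F_j$-measurable $a$, the law of $\theta_{j,j+D}(E,a)$ modulo $\pi$, conditioned on $\F_j$ and on $q|_{(j+D,\infty)}$, has a density bounded by $M$. Then (W) holds with $s=\rho=1$ and $\ell_0=2D$.
\end{Le}
\begin{proof}
Start from $(n,\alpha)$, and let $y\geq n+D$ be an integer. By \eqref{e:T} and \eqref{e:der},
\[
\partial_E\theta_{n,y}\leq C\sum_{j=n+D}^y\|T_{j,y}v_{\theta_{n,j}}\|^{-2}.
\]
Since $\int_0^\pi\|Tv_\theta\|^{-2}d\theta=\pi$ for $T\in SL_2(\R)$, each term has conditional expectation at most $\pi M$. Thus $\E_n\delta_y\leq C|I|(y-n)$.

If $y\geq n+2D$, then $\delta_y\leq\Delta:=e^{\Gamma D}(\delta_{y-D}+|I|)$, and $\Delta$ is $\F_{y-D}$-measurable. So $X^\alpha_{n,y}$ is at most the number of points of $\beta+\pi\Z$ in $\theta_{n,y}(E_-,\alpha)+(0,\Delta]$. The $\E_{y-D}$-expectation of this number is at most $M\Delta$, and $\E_n\Delta\leq C|I|(y-n)$.
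\end{proof}

\subsection{The cell model}
By \cite{BDF}, there is a discrete set $Z$ such that, for $E\notin Z$, the closed group generated by the support of $T_{0,1}(E)$ is not compact and leaves no finite set of directions invariant. By Furstenberg's theorem \cite{Fu}, these two properties imply $\gamma(E)>0$. So $E$ is regular, by the proof of Theorem~\ref{t:5}(1).

\subsection{The Anderson model}
After shifting the indices, $V$ is supported in $[0,D]$ for some integer $D$. One has
\[
\partial_{\omega_j}\theta_{j,j+D}=-r(j+D)^{-2}\int V(\cdot-j)\,u^2 .
\]
This lies between two negative constants. Indeed, $r$ is of constant order on $[j,j+D]$, and $|u|/r$ is small only on a set of small measure. Conditioning on $(\omega_i)_{i\neq j}$, we see that Lemma~\ref{l:W} applies on every $U$.

To prove (G) at a given energy, we use an $L^2$ contraction argument in the spirit of \cite{DS,Go}. Condition on the $\omega_i$ with $i<0$ or $i\notin D\Z$. The matrices $A_p=T_{pD,(p+1)D}$, $p\geq0$, then become independent. They have the form $A(\eta_p,\omega_{pD})$, where $\eta_p$ collects the neighboring couplings and ranges over a compact set.

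The operator $U_Af(\theta)=\|Av_\theta\|^{-1}f(A\theta)$ is unitary on $L^2(\R/\pi\Z)$, and $U_AU_{A'}=U_{A'A}$. Let $\bar U_\eta=\E\,U_{A(\eta,\omega_0)}$. We claim that
\[
\varrho:=\sup_\eta\|\bar U_\eta\|<1 .
\]
If not, there are $\eta_i\to\eta$ and unit vectors $f_i$ such that
\[
\E\|U_{A(\eta_i,\omega_0)}f_i-\bar U_{\eta_i}f_i\|^2=1-\|\bar U_{\eta_i}f_i\|^2\to0 .
\]
Along a subsequence, $|f_i|^2d\theta\to\nu$ and $|\bar U_{\eta_i}f_i|^2d\theta\to\nu'$ weakly. We get $A(\eta,t)_*\nu'=\nu$ for all $t$ in a set of positive Lebesgue measure. Fix $t_0$ in this set.

The phase of $A(\eta,t)v$ is strictly monotone in $t$. So an atom of $\nu'$ would produce infinitely many atoms of $\nu$ of the same mass. Hence $\nu'$ has no atoms, and its stabilizer lies in a conjugate of $SO(2)$. By analyticity, $A(\eta,t_0)^{-1}A(\eta,t)$ lies in that conjugate for all real $t$. The entries of $A(\eta,t)$ are then entire functions of order at most $1/2$ that are bounded on $\R$. So they are constant, which contradicts strict monotonicity. This proves the claim.

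The direction of $A_0v$ has a bounded conditional density. Therefore, under our conditioning,
\[
\E\|T_{0,(p+1)D}v\|^{-1}\leq C\langle1,\bar U_{\eta_1}\cdots\bar U_{\eta_p}1\rangle\leq C\pi\varrho^p .
\]
Jensen's inequality gives (G) for large $p$. The reflected potential is of the same type, so we can take $Z=\emptyset$.

\subsection{The displacement model}
Let $B=\left(\begin{smallmatrix}0&1\\-E&0\end{smallmatrix}\right)$. A cell with displacement $t$ has the transfer matrix $A(t)=e^{-tB}A(0)e^{tB}$. Put $B'=A(0)BA(0)^{-1}$, and let $Z$ be the set of real zeros of the entire function $E\mapsto\det(B'B-BB')$. This function vanishes exactly when $B$ and $B'$ have a common complex eigenvector.

For $E>0$, a common eigenvector forces $B'=B$, because both matrices generate rotations with the same speed and sense. Then $A(t)$ does not depend on $t$. By the Borg--Marchenko uniqueness theorem, this cannot happen for all $E>0$. Hence $Z$ is discrete.

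Let $E\notin Z$. We claim that $t\mapsto A(t)\theta$ is non-constant for every $\theta\in\mathbb{CP}^1$. Indeed, $A'(t)A(t)^{-1}=e^{-tB}(B'-B)e^{tB}$. So, if $A(t)\theta\equiv\theta'$, every $e^{tB}\theta'$ is an eigendirection of the non-zero traceless matrix $B'-B$. Then $e^{tB}\theta'$ is constant, and $\theta'$ is an eigendirection of both $B$ and $B'$, which is excluded.

By analyticity, the matrices $A(\omega_0)$ therefore leave no finite subset of $\mathbb{CP}^1$ invariant. As a compact subgroup fixes a non-real point, Furstenberg's theorem applies, and $E$ is regular as for the cell model.

Finally, let $\psi(t,\theta,E)$ be the phase of $A(t)v_\theta$. It is real analytic, and it is non-constant in $t$ for each $(\theta,E)$ with $E\in\overline U$. By compactness and the Weierstrass preparation theorem, the number of zeros of $\partial_t\psi$ in $[-r,r]$ is uniformly bounded, and $\int_{-r}^r|\partial_t\psi|^{-\eta}dt\leq C$ for some $\eta>0$. If $g$ is the density of $\omega_0$, the transition density of the phase across one cell is
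\[
k(\theta,\theta')=\sum_{t;\ \psi(t,\theta,E)=\theta'\bmod\pi}\frac{g(t)}{|\partial_t\psi|}.
\]
A change of variables gives $\sup_\theta\|k(\theta,\cdot)\|_{1+\eta}\leq C$.

The same argument applies to $A(t)^{-1}$. The derivatives in $t$ of the two phases differ in modulus by the factor $\partial_\theta\psi$, which is bounded above and below. So also $\sup_{\theta'}\|k(\cdot,\theta')\|_{1+\eta}\leq C$. By Young's inequality for kernels, crossing a cell maps $L^p$ densities to $L^{p'}$ densities, where $1/p'=(1/p-\eta/(1+\eta))_+$. After a fixed number $D$ of cells, the density is bounded, and Lemma~\ref{l:W} applies.

\section{Appendix}
\subsection{Growth of solutions}
\begin{Le}\label{l:gr}
Condition (G) is open in $E$. If it holds on a compact set $J$, then so does \eqref{e:G}.
\end{Le}
\begin{proof}
The function $\log\|T_{0,n_0}(E)v\|$ is Lipschitz in $(E,v)$, uniformly in $\omega$. So (G) holds, with the constant $c/2$, simultaneously for all $v$ and all $E$ in a neighborhood. By compactness, it suffices to treat one such neighborhood. There, $S_j=\log\|T_{n,n+jn_0}(E)v\|$ has bounded increments whose conditional means are at least $c/2$. Azuma's inequality gives $\P_n(S_j\leq cj/4)\leq e^{-c'j}$. Sum over $j\geq t/n_0-1$, and use \eqref{e:T} between multiples of $n_0$.
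\end{proof}

\subsection{Lattice operators}\label{s:lattice}
Consider the equation $-u_{n+1}-u_{n-1}+q_nu_n=Eu_n$. The passage from $(u_{n-1},u_n)$ to $(u_n,u_{n+1})$ is a rotation followed by a shear. It is realized by the phase equation
\[
\theta'=\pi\ \text{ on }[n,n+\tfrac12],\qquad\theta'=2(E-q_n)\sin^2\theta\ \text{ on }[n+\tfrac12,n+1].
\]
Dirichlet conditions correspond to $\alpha=0$ and $\beta=\pi/2$.

The counting formula, \eqref{e:T}--\eqref{e:wr} and monotonicity in $a$ and $E$ all hold for this flow. The bound \eqref{e:tw} holds for $y\geq x+2$, which only changes constants. The proofs of Theorems~\ref{t:1}--\ref{t:4} use no other property of the equation, so these theorems hold on the lattice.

For bounded non-constant i.i.d.\ $(q_n)$, Furstenberg's conditions hold at every energy (see \cite{PF}), so every energy is regular. Thus Theorems~\ref{t:B} and~\ref{t:C} hold on the lattice with $Z=\emptyset$.

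\end{document}
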